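\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}
\newtheorem{state}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\BBC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\dd}{\partial}
\newcommand{\Id}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\tJ}{\tilde{J}}
\newcommand{\bD}{\bar{D}}
\newcommand{\bchi}{\bar{\chi}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\diag}{diag}

\title[Polynomial Gardner's deformations of $N{=}2$ super-KdV]
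{Polynomial Gardner's deformations of the $N{=}2$ supersymmetric KdV equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when P.~Mathieu's deformation problem for the integrable $N{=}2$
supersymmetric Korteweg--de Vries equations, $a\in\{-2,1,4\}$, has a polynomial
solution. This happens if and only if $a{=}1$ or $a{=}4$ and at most one
supersymmetry is kept manifest. For every $a\neq0$, a polynomial $N{=}2$
superfield contraction yields only finitely many super-Hamiltonians; neither
scaling homogeneity nor retraction to Gardner's formulas is assumed. For $a{=}-2$,
polynomial deformations fail even in components. For $a{=}1$ and $a{=}4$, we give
explicit polynomial deformations of the full four-component systems. They are
$N{=}1$ supersymmetric, retract to Gardner's deformation of the KdV equation, and
produce all the super-Hamiltonians in one step.
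\end{abstract}
\maketitle

\subsection*{Introduction}
We study recurrence relations between the integrals of motion for the $N{=}2$
supersymmetric Korteweg--de Vries equations~\cite{LabergeMathieu,LabelleMathieu}
\begin{equation}\label{SKdV}
\bu_t=-\bu_{xxx}+3\bigl(\bu\cD_1\cD_2\bu\bigr)_x
 +\frac{a-1}{2}\bigl(\cD_1\cD_2\bu^2\bigr)_x+3a\bu^2\bu_x .
\end{equation}
Here $\bu=u_0+\theta_1u_1+\theta_2u_2+\theta_1\theta_2u_{12}$ is a bosonic
superfield and $\cD_i=\dd/\dd\theta_i+\theta_i\,\Id/\Id x$. The integrable cases
are $a\in\{-2,1,4\}$. Setting $u_0=u_1=u_2=0$ leaves the KdV equation
for~$u_{12}$. Its integrals are obtained by inverting Gardner's
contraction~\cite{Gardner}
\begin{equation}\label{Gardner}
u_{12}=\tu_{12}+\epsilon\tu_{12;x}-\epsilon^2\tu_{12}^2
\end{equation}
as a series in~$\epsilon$. The $N{=}1$ super-KdV equation has a contraction of the
same kind~\cite{MathieuN1}. Both maps are polynomial, so each gives a recurrence
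with a fixed finite number of convolution sums. Open problem~2
of~\cite{MathieuOpen} asks for such deformations of the three integrable
equations~\eqref{SKdV}.

A superfield ansatz of degree two in~$\epsilon$ was tried without success
in~\cite{LabelleMathieu}. Hussin, Kiselev, Krutov and Wolf~\cite{HKKW} then showed,
by computer algebra, that at $a{=}4$ no regular, scaling-homogeneous $N{=}2$
superfield deformation retracts to~\eqref{Gardner}. Their ansatz takes the
extended equation to be a total $x$-derivative. They obtained the
super-Hamiltonians in two steps, by deforming the bosonic limit and then restoring
the fermions in each density. Whether the four-component system itself can be
deformed was left open. Kiselev and Krutov later derived recurrences from
zero-curvature representations, for $a{=}4$ in~\cite{KK12} and for the bosonic
limit at $a{=}1$ in~\cite{KK15}. The solution in~\cite{KK12} is a covering by new
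nonlocal variables, which takes the place of a contraction for the four fields.

\smallskip
Our main result answers the existence question in the polynomial class. The table
shows whether some polynomial deformation generates infinitely many independent
super-Hamiltonians.
\begin{center}
\begin{tabular}{l|ccc}
 & $a{=}-2$ & $a{=}1$ & $a{=}4$\\ \hline
two manifest supersymmetries & no & no & no\\
one manifest supersymmetry & no & yes & yes\\
no supersymmetry required & no & yes & yes
\end{tabular}
\end{center}
The first row is Theorem~\ref{ThNoGo}. It holds for all $a\neq0$, in all degrees,
and with no condition on the form of the extended equation. The same theorem
removes the homogeneity and retraction hypotheses from the `no go' result
of~\cite{HKKW} and extends that result to all $a\neq0$. The first column is
Theorem~\ref{ThMinusTwo}. The positive entries come from Theorem~\ref{ThDef},
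whose contraction at $a{=}4$ contains those of~\cite{Gardner}, \cite{MathieuN1}
and~\cite{HKKW} as reductions.

In section~\ref{SecChiral} we derive a transport equation for the symbols of
super-Hamiltonian flows. Section~\ref{SecProblem} formulates the problem. The
deformations are constructed in section~\ref{SecDef}, and the non-existence
theorems are proved in section~\ref{SecNoGo}. No proof relies on computer algebra.
For the formal calculus of variations we refer to~\cite{Olver}.

\section{$N{=}2$ SKdV equations and their chiral reductions}\label{SecChiral}
\noindent
Let $\cA$ be the algebra of complex differential polynomials in $u_0$, $u_1$,
$u_2$, $u_{12}$, with no explicit dependence on $x$ or~$t$. We identify a
superfield with its value at $\theta_1=\theta_2=0$. Then $\cD_1$ and $\cD_2$ are
odd derivations of~$\cA$, and $u_0=\bu$, $u_1=\cD_1\bu$, $u_2=\cD_2\bu$,
$u_{12}=-\cD_1\cD_2\bu$. Put
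\[
\dd=\tfrac{\Id}{\Id x},\quad D=\tfrac12(\cD_1-\rmi\cD_2),\quad
\bD=\tfrac12(\cD_1+\rmi\cD_2),\quad K=D\bD-\bD D,\quad J=-\rmi\bu .
\]
We have $D^2=\bD^2=0$, $D\bD+\bD D=\dd$, $K^2=\dd^2$, $\cD_1\cD_2=-\rmi K$ and
$KJ=-u_{12}$. For even $f$ and~$h$,
\begin{equation}\label{Leibniz}
K(fh)=fKh+hKf+2\langle f,h\rangle,\qquad
\langle f,h\rangle=Df\,\bD h-\bD f\,Dh .
\end{equation}
Equation~\eqref{SKdV} takes the form
\begin{equation}\label{EqJ}
J_t=\bigl(-J_{xx}+(a+2)JKJ+2(a-1)DJ\,\bD J-aJ^3\bigr)_x .
\end{equation}
Its second Hamiltonian operator~\cite{LabergeMathieu} is a constant multiple
of~$\cP_{2J}$, where
\[
\cP_\ell\,G=-KG_x+(\ell G)_x+DG\,\bD\ell+\bD G\,D\ell .
\]

A functional $\int f\,\Id x$ is the class of $f\in\cA$ modulo $\dd\cA+\BBC$. A
\emph{super-Hamiltonian} is a conserved functional $H=\int Kh\,\Id x$ with $h$~even.
Up to a factor, this is the Berezin integral
$\int h\,\Id\boldsymbol{\theta}\,\Id x$. We assign the weights $|J|=|\dd|=1$ and
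$|D|=|\bD|=\frac12$, and call $|h|$ the weight of~$H$. Since~\eqref{EqJ} is
homogeneous, the homogeneous parts of a super-Hamiltonian are super-Hamiltonians.
We write $h(y)$ for the value of~$h$ on the constant superfield $J=y$. The
variational derivative $G=\delta H/\delta J$ satisfies $G(y)=h'(y)$, and
$\cP_{2J}G$ is a symmetry of~\eqref{EqJ}.

We use symbols at constant backgrounds (cf.~\cite{SandersWang} for the symbolic
method). For a differential polynomial~$f$ in even variables, they are defined by
\begin{multline*}
f[c+\xi e^{px}+\eta e^{qx}]=f(c)+e^{px}f^{[1]}(p)\xi+e^{qx}f^{[1]}(q)\eta\\
+e^{(p+q)x}f^{[2]}(p,q)(\xi,\eta)+\cdots,
\end{multline*}
where the dots are terms nonlinear in $\xi$ or in~$\eta$. Thus
$f^{[2]}(p,0)(\xi,\eta)$ is the derivative of $f^{[1]}(p)\xi$ with respect to~$c$
along~$\eta$. The \emph{Hessian} $Q=f^{[2]}(p,-p)$ depends only on
$\int f\,\Id x$. We need two standard facts.
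\begin{itemize}
\item[(A)] Let $\int f\,\Id x$ be conserved on $v_t=F$, where $F$ is a total
$x$-derivative, and let $\Omega=F^{[1]}$. Then
$Q(\Omega(p)\xi,\eta)+Q(\xi,\Omega(-p)\eta)=0$. This is the bilinear part of the
conservation law at $q=-p$.
\item[(B)] Let a system of even and odd fields have the linear part
$v_t=-v_{xxx}$. Then a conserved functional with no linear and no quadratic part is
zero. Indeed, its part of lowest degree~$n$ is conserved on the linear system. So
the symbol of that part is annihilated by $p_1^3+\dots+p_n^3$ on the hyperplane
$p_1+\dots+p_n=0$, and this factor is nonzero for $n\geq3$.
\end{itemize}

The \emph{chiral reductions} are the homomorphisms~$\pi_\pm$ that commute
with~$\dd$ and send
\[
J\mapsto y,\qquad KJ\mapsto\pm y_x,\qquad DJ\mapsto0,\qquad \bD J\mapsto0 .
\]
They satisfy $\pi_\pm\circ K=\pm\dd\circ\pi_\pm$. To see this for~$\pi_+$, impose
$DJ=0$ and all its consequences. The quotient is generated by the $x$-derivatives
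of $J$ and~$\bD J$. We grade it by the degree in the latter, so that $\pi_+$ is the
projection to degree zero. The derivation $D$ lowers the degree by one and $\bD$
raises it by one. Hence $\pi_+\bD D=0$, and it remains to use $K=\dd-2\bD D$. The
case of~$\pi_-$ is symmetric.

It follows that $\pi_+$ maps every even superfield flow to a scalar flow, and
commuting flows to commuting flows. The image of~\eqref{EqJ} is
\begin{equation}\label{Scalar}
y_t=\cK[y]=\bigl(-y_{xx}+\beta yy_x-ay^3\bigr)_x,\qquad\beta=a+2 .
\end{equation}
Its dispersion law at the constant~$y$ is
$\omega(p)=\cK^{[1]}(p)=-p^3+\beta yp^2-3ay^2p$.

\begin{lemma}\label{LTransport}
Let $\sigma[y]$ be a symmetry of~\eqref{Scalar} that vanishes on constants. Then
$\Sigma(y,p)=\sigma^{[1]}(p)$ satisfies
\begin{equation}\label{Transport}
(3p-2\beta y)\,\Sigma_y+(\beta p-6ay)\bigl(\Sigma_p-\Sigma_p|_{p=0}\bigr)=0 .
\end{equation}
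\end{lemma}

\begin{proof}
The bilinear part of the symmetry condition is
\begin{equation}\label{Bilinear}
\sigma^{[2]}(p,q)\bigl[\omega(p)+\omega(q)-\omega(p+q)\bigr]
=\cK^{[2]}(p,q)\bigl[\Sigma(p)+\Sigma(q)-\Sigma(p+q)\bigr].
\end{equation}
Both brackets vanish at $q=0$, while $\sigma^{[2]}(p,0)=\Sigma_y$ and
$\cK^{[2]}(p,0)=\omega_y$. Differentiate in~$q$ at $q=0$ and divide by~$p$.
\end{proof}

For a super-Hamiltonian~$H$ with $G=\delta H/\delta J$, the lemma applies to
$\sigma=\pi_+(\cP_{2J}G)$. Its symbol is
\begin{equation}\label{SigmaH}
\Sigma_H=p\bigl[(2y-p)\,\Gamma(y,p)+2G(y)\bigr],\qquad
\Gamma=(\pi_+G)^{[1]},\qquad\Gamma(y,0)=G'(y).
\end{equation}

\begin{state}\label{PropHam}
Let $a\neq0$, and let $H=\int Kh\,\Id x\neq0$ be a super-Hamiltonian of weight
$k\geq2$.
\begin{itemize}
\item[(a)] Modulo the images of $D$, $\bD$ and terms of degree at least three,
$h=\lambda J\dd^{k-2}J$ for even~$k$ and $h=\lambda JK\dd^{k-3}J$ for odd~$k$,
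where $\lambda\neq0$. Hence $H$ is determined by~$k$ up to a factor, and
$\Sigma_H(0,p)=-2\lambda p^k$.
\item[(b)] If $k$ is even, then $a=4$.
\item[(c)] The value $h(y)$ is a nonzero multiple of~$y^k$.
\end{itemize}
In weight one, the only super-Hamiltonians are the multiples of
$\int u_{12}\,\Id x$.
\end{state}

\begin{proof}
(a) The linear terms of~$h$ are trivial. Integration by parts brings the quadratic
terms to the form $J\mathcal{O}J$, where $\mathcal{O}$ is a combination of
$\dd^{k-2}$ and $K\dd^{k-3}$. Since $K$ is self-adjoint, only the operator with an
even power of~$\dd$ contributes. By~(B), $\lambda\neq0$. The linear part of
$\pi_+G$ is $2\lambda\dd^{k-2}y$, which gives $\Sigma_H(0,p)$.

(b) Take the bosonic limit $DJ=\bD J=0$ with the variables $(J,KJ)$. For even~$k$,
the quadratic part of~$H$ is $2\lambda\int KJ\,\dd^{k-2}J\,\Id x$, so the mixed
entry of the Hessian is nonzero. At the background $J=0$, $KJ=z$ we have
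$\Omega(p)=\diag(-p^3+(a+2)zp,\,-p^3+6zp)$. By~(A), the mixed entry is annihilated
by $(a-4)zp$.

(c) Suppose that $h(y)=0$. Then $\Sigma_H=p^n\Sigma_0(y,p)$ with $n\geq2$ and
$\Sigma_0(y,0)\neq0$, by~\eqref{SigmaH} and~(a). The coefficient of~$p^{n-1}$
in~\eqref{Transport} equals $-6any\,\Sigma_0(y,0)\neq0$, a contradiction.

Finally, the even elements of weight one are the multiples of~$J$.
\end{proof}

\section{Polynomial deformation problem for $N{=}2$ SKdV equations}
\label{SecProblem}
\noindent
A \emph{contraction}~$\gm_\epsilon$ is a parity-preserving substitution
\[
u_i=\tu_i+\sum_{k\geq1}\epsilon^k\,m_{i,k}[\tu_0,\tu_1,\tu_2,\tu_{12}],
\qquad i\in\{0,1,2,12\},
\]
with differential-polynomial coefficients. It is invertible as a formal series.
Therefore it determines a unique evolutionary system~$\cE(\epsilon)$, the
\emph{extension}, which it maps to~\eqref{SKdV}. A \emph{Gardner's deformation} is
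a contraction together with an even conserved density $\rho[\tu;\epsilon]$
of~$\cE(\epsilon)$. The classical choice is $\rho=\tu_{12}$. Inverting
$\gm_\epsilon$, we get
\begin{equation}\label{Expand}
\int\rho\,\Id x=\sum_{k\geq0}\epsilon^kH_k[u],
\end{equation}
and each $H_k$ is conserved on~\eqref{SKdV}. We call the deformation
\begin{itemize}
\item \emph{productive} if the linear span of the~$H_k$ contains infinitely many
linearly independent super-Hamiltonians;
\item \emph{polynomial} if $\gm_\epsilon$, $\cE(\epsilon)$ and~$\rho$ are
polynomials in~$\epsilon$;
\item \emph{$N{=}1$ supersymmetric} if $\gm_\epsilon$ commutes with~$\cD_1$ and
$\rho$ lies in the image of~$\cD_1$;
\item \emph{$N{=}2$ supersymmetric} if $\gm_\epsilon$ commutes with $\cD_1$
and~$\cD_2$, and $\rho=K\varrho$ for some super-density~$\varrho$.
\end{itemize}
Here $\cD_1$ and $\cD_2$ act on the fields~$\tu_i$ in the same way as on the~$u_i$.
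In particular,
\begin{equation}\label{D1}
\cD_1\tu_0=\tu_1,\quad\cD_1\tu_1=\tu_{0;x},\quad
\cD_1\tu_2=-\tu_{12},\quad\cD_1\tu_{12}=-\tu_{2;x}.
\end{equation}
An $N{=}2$ supersymmetric contraction is a single superfield formula
$J=m[\tJ;\epsilon]$.

\begin{example}\label{ExN1}
Under $u_0=u_1=0$, equation~\eqref{SKdV} reduces to the $N{=}1$ super-KdV equation
for~$u_2$. Mathieu's contraction~\cite{MathieuN1} for it is
\begin{equation}\label{MathieuMap}
u_2=\tu_2+\epsilon\tu_{2;x}+\epsilon^2\tu_2\cD_1\tu_2 .
\end{equation}
The density $\tu_{12}=-\cD_1\tu_2$ is conserved, although $\tu_{2;t}$ is not a total
$x$-derivative~\cite{MathieuOpen}. For this reason our definition does not ask that
every equation of~$\cE(\epsilon)$ be a conserved current.
\end{example}

\section{New deformations of the $a{=}1$ and $a{=}4$--SKdV equations}
\label{SecDef}
\noindent
We look for variables on which both supersymmetries act polynomially, while only
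one of them acts linearly. Consider two even superfields $X$ and~$Y$ such that
\begin{equation}\label{XY}
D(X+Y)=0,\qquad\bD(X-Y)=0 .
\end{equation}
Then $KX=Y_x$ and $KY=X_x$. Their algebra of differential polynomials is freely
generated by the $x$-derivatives of $X$, $Y$, $DY$ and~$\bD Y$. We invert~$Y$ and
denote by~$\cB$ the subalgebra of elements that are invariant under a common
rescaling of $X$ and~$Y$. It is freely generated by the $x$-derivatives of
\[
g=X/Y,\qquad b=Y_x/Y,\qquad\chi=DY/Y,\qquad\bchi=\bD Y/Y .
\]
With $r=X_x/Y=g_x+gb$, the constraints~\eqref{XY} give
\begin{equation}\label{Multiplet}
\begin{aligned}
Dg&=-(1+g)\chi, & \bD g&=(1-g)\bchi,\\
D\chi&=0, & \bD\chi&=\tfrac12(b-r)+\chi\bchi,\\
D\bchi&=\tfrac12(b+r)-\chi\bchi, & \bD\bchi&=0,\\
Db&=\chi_x, & \bD b&=\bchi_x,\\
Dr&=-\chi_x-(b+r)\chi,\qquad & \bD r&=\bchi_x+(b-r)\bchi .
\end{aligned}
\end{equation}

Let $a=\nu^2$ with $\nu\in\{1,2\}$, and let $\mu=1/\epsilon$. We map $\cA$
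to~$\cB[\mu]$, compatibly with $D$ and~$\bD$, by
\begin{equation}\label{Defj}
\nu J=j:=\mu g+r-(\nu-1)\chi\bchi .
\end{equation}
Since $1-\frac12(\nu-1)=1/\nu$ for both values of~$\nu$, we obtain
\begin{equation}\label{Dj}
\begin{aligned}
Dj&=-\chi_x-\chi\bigl[\mu(1+g)+(b+r)/\nu\bigr],\\
\bD j&=\bchi_x+\bchi\bigl[\mu(1-g)+(b-r)/\nu\bigr].
\end{aligned}
\end{equation}
Now introduce the fields~$\tu_i$ by
\begin{equation}\label{Coordinates}
\begin{aligned}
g&=-\rmi\nu\epsilon\,\tu_0, & \bchi+\chi&=\nu\epsilon\,\tu_2,\\
b&=-\nu\epsilon\,\tu_{12},\qquad &
\bchi-\chi&=-\rmi\nu\epsilon\,(\tu_1+\nu\epsilon\,\tu_0\tu_2).
\end{aligned}
\end{equation}
This change is polynomial in both directions over $\BBC[\epsilon,\mu]$.
By~\eqref{Multiplet}, the derivation $D+\bD$ acts on the~$\tu_i$ by the standard
rules~\eqref{D1}. The second derivation $\rmi(D-\bD)$ acts nonlinearly; for
instance, it sends $\tu_0$ to
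$\tu_2+\nu\epsilon\tu_0\tu_1+\nu^2\epsilon^2\tu_0^2\tu_2$. Throughout this section,
$D$ and~$\bD$ are the derivations~\eqref{Multiplet}.

We have $2\chi\bchi=\rmi\nu^2\epsilon^2\tu_1\tu_2$ and $r=-\rmi\nu\epsilon R$, where
\[
R=\tu_{0;x}-\nu\epsilon\,\tu_0\tu_{12}.
\]
Substituting these in $u_0=\rmi J$ and $u_2=\bD J-DJ$, we arrive at the following
real formulas.

\begin{theor}\label{ThDef}
Let $a=\nu^2$ with $\nu\in\{1,2\}$. The $N{=}1$ supersymmetric contraction
\begin{subequations}\label{Contraction}
\begin{align}
u_0&=\tu_0+\epsilon R+(\nu-1)\epsilon^2\tu_1\tu_2,\\
u_2&=\tu_2+\epsilon\tu_{2;x}-\epsilon^2\tu_{12}\tu_2
 +\epsilon(\nu\tu_0+\epsilon R)(\tu_1+\nu\epsilon\tu_0\tu_2),\\
u_1&=\cD_1u_0,\qquad u_{12}=-\cD_1u_2
\end{align}
\end{subequations}
has a polynomial extension~$\cE(\epsilon)$. The density
\[
\rho=\tu_{12}+(\nu-1)\,\epsilon\,(\tu_0\tu_{12}-\tu_1\tu_2)
 =-\cD_1\bigl(\tu_2+(\nu-1)\epsilon\tu_0\tu_2\bigr)
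\]
is conserved on~$\cE(\epsilon)$, and the coefficients of its
expansion~\eqref{Expand} span all the super-Hamiltonians of~\eqref{SKdV}. They are
nonzero in every odd weight if $a{=}1$, and in every weight if $a{=}4$.
\end{theor}

The linear problems behind the proof are known. For $a{=}1$, relation~\eqref{Defj}
is a form of Popowicz's spectral problem~\cite{Popowicz}. For $a{=}4$,
relations~\eqref{Dj} are Riccati forms of the chiral Lax operators
of~\cite{KST,DelducGallot}; compare the covering in~\cite{KK12}. Related B\"acklund
and Darboux transformations are given in~\cite{ZLSW,YXL,NLX}. What we add is the
choice of variables in which the contraction and the extension are both
polynomial. We verify all the identities directly.

\begin{proof}
The contraction identifies Laurent series in~$\epsilon$ over~$\cA$ with Laurent
series in~$\epsilon$ whose coefficients are differential polynomials in
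the~$\tu_i$. We shall show that $g_t$, $b_t$, $\chi_t$ and~$\bchi_t$ lie in
$\cB[\epsilon,\mu]$. Then the $\tu_{i;t}$ are Laurent polynomials in~$\epsilon$.
They are also power series in~$\epsilon$, hence they are polynomials.

\smallskip
\emph{Step 1: the flow for $a{=}1$.}
Here \eqref{Defj} reads $(\dd+\mu)X=JY$, whence $(\dd+\mu)Y_x=K(JY)$. For even~$f$,
let $T_f^\pm=D\circ f\circ\bD\pm\bD\circ f\circ D$. By~\eqref{XY},
\[
T_f^+X=fX_x+\langle f,Y\rangle,\qquad T_f^-X=fY_x+\langle f,X\rangle .
\]
Define a flow by
\begin{equation}\label{FlowXY}
\begin{aligned}
X_\tau&=-X_{xxx}+3(JY_x)_x-3T^+_{J^2}X,\\
Y_\tau&=-Y_{xxx}+3K(JY_x)-3T^-_{J^2}X .
\end{aligned}
\end{equation}
The sum of the right-hand sides is annihilated by~$D$, and their difference
by~$\bD$. So the flow respects~\eqref{XY}. It commutes with the rescaling of $X$
and~$Y$, and therefore preserves~$\cB[\mu]$. Next,
\[
YJ_\tau=(\dd+\mu)X_\tau-JY_\tau=L_1+3L_2-3L_3,
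\]
where, by~\eqref{Leibniz} and~\eqref{XY},
\begin{align*}
L_1&=-(JY)_{xxx}+3(J_xY_x)_x+JY_{xxx}=-J_{xxx}Y,\\
L_2&=J_xK(JY)+JK(J_xY)-T^+_{2JJ_x}X=(JKJ)_xY,\\
L_3&=T^+_{J^2}(JY)-JT^-_{J^2}X\\
 &=J^2J_xY+2J^2\bigl(DJ\,\bD Y+\bD J\,DY-\langle J,X\rangle\bigr)=J^2J_xY .
\end{align*}
Thus $J_\tau=(-J_{xx}+3JKJ-J^3)_x$, which is~\eqref{EqJ} with $a{=}1$. Hence
\eqref{FlowXY} induces the extension. Moreover, $b_t=(Y_\tau/Y)_x$, so $b$ is a
conserved density.

\smallskip
\emph{Step 2: the flow for $a{=}4$.}
In terms of $j=2J$, equation~\eqref{EqJ} is
\[
j_t=\bigl(-j_{xx}+3jKj+3Dj\,\bD j-j^3\bigr)_x .
\]
From \eqref{Leibniz}, $DK=-D\dd$ and $\bD K=\bD\dd$, we find that
\[
\cP_j1=j_x,\qquad\cP_jj=(j^2-Kj)_x,\qquad\cP_j(Kj-j^2)=j_t .
\]
Since $\cP_{j+\mu}=\cP_j+\mu\dd$, it follows that
\[
j_t=\cP_{j+\mu}G,\qquad G=Kj-j^2+\mu j-\mu^2 .
\]
Put $n=j+\mu+\bD\chi$ and $f=\bD(G\chi-DG)$. The first relation in~\eqref{Dj}
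says that
\begin{equation}\label{Riccati}
(D+\chi)\,n=0,\qquad\text{that is,}\qquad\chi_x=-Dj-\chi n .
\end{equation}
Using~\eqref{Riccati} and $\bD n=\bD j$, we compute
\begin{align*}
(D+\chi)\bD(Gn)&=(Gn)_x+DG\,\bD j+nf+n\chi\bD G,\\
(D+\chi)\bD G_x&=D\bD G_x+\chi\bD G_x,\\
f_x&=(G\bD\chi)_x-\bD DG_x-\chi\bD G_x-\bD G\,Dj+n\chi\bD G .
\end{align*}
Subtracting the second and third lines from the first gives
\[
(D+\chi)\bD(Gn-G_x)=\cP_{j+\mu}G+f_x+nf .
\]
Now apply $D+\chi$, whose square is zero. Since $f_x=\bD Df$, we get
\[
(D+\chi)(j_t+\bD Df)+n\,Df=0 .
\]
The $t$-derivative of~\eqref{Riccati} is the same equation with $\chi_t$ in place
of~$Df$. Hence $\delta=\chi_t-Df$ satisfies
\[
\delta=-\epsilon\bigl[(D+\chi)\bD\delta+(j+\bD\chi)\delta\bigr].
\]
The coefficients in the bracket are regular at $\epsilon=0$, so the Laurent
series~$\delta$ vanishes.

The involution $g\mapsto-g$, $b\mapsto b$, $\chi\leftrightarrow\bchi$ of~$\cB$
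interchanges $D$ and~$\bD$ and sends $j$ to~$-j$. This operation preserves
equation~\eqref{EqJ}. Denoting the image of~$f$ by~$\bar f$, we conclude that
\begin{equation}\label{FlowChi}
\chi_t=Df,\quad\bchi_t=\bD\bar f,\quad
(\bD\chi)_t=f_x,\quad(D\bchi)_t=\bar f_x .
\end{equation}
Finally, $b=\bD\chi+D\bchi$ and $\mu g=j-(D\bchi-\bD\chi)-\chi\bchi$. So all four
velocities lie in $\cB[\epsilon,\mu]$. By~\eqref{FlowChi}, both $b$ and
\[
D\bchi-\bD\chi=g_x+4\rmi\epsilon^2(\tu_0\tu_{12}-\tu_1\tu_2)
\]
are conserved densities.

\smallskip
\emph{Step 3: the integrals.}
Consider the power series in~$\epsilon$
\[
W=\artanh g=\tfrac12\log\frac{Y+X}{Y-X},\qquad
\Lambda=-\tfrac12\log(1-g^2)=\log Y-\tfrac12\log(Y^2-X^2).
\]
The operator $K$ acts as~$\dd$ on functions of $Y+X$, and as~$-\dd$ on functions
of $Y-X$. Also $K\log Y=D\bchi-\bD\chi$. Therefore
\[
KW=b-\Lambda_x,\qquad K\Lambda=D\bchi-\bD\chi-W_x .
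\]
Give $\epsilon$ the weight~$-1$, so that $g$ has weight zero. Then the coefficient
of~$\epsilon^k$ in~$W$ is the density of a super-Hamiltonian of weight~$k$. For
$a{=}4$, the same holds for~$\Lambda$.

The contraction fixes the constant superfields. So $g=\nu\epsilon y$ at $J=y$, and
\[
W(y)=\sum_{k\ \text{odd}}\frac{(\nu\epsilon y)^k}{k},\qquad
\Lambda(y)=\sum_{k\geq2\ \text{even}}\frac{(\nu\epsilon y)^k}{k}.
\]
By Proposition~\ref{PropHam}, $W$ gives a nonzero super-Hamiltonian in each odd
weight and zero in each even weight. For $a{=}4$, $\Lambda$ does the opposite. By
parts (a) and~(b) of that proposition, there are no other super-Hamiltonians. It
remains to note that
\[
\int\rho\,\Id x=-\frac{1}{\nu\epsilon}\int KW\,\Id x
 +\frac{\nu-1}{4\rmi\epsilon}\int K\Lambda\,\Id x .\qedhere
\]
\end{proof}

\begin{example}
Under $\tu_0=\tu_1=0$, the contraction~\eqref{Contraction} becomes
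Mathieu's map~\eqref{MathieuMap}. Under $\tu_1=\tu_2=0$, it becomes
\[
u_0=\tu_0+\epsilon R,\qquad
u_{12}=\tu_{12}+\epsilon\tu_{12;x}-\epsilon^2\tu_{12}^2
 -\epsilon R\,(\nu\tu_0+\epsilon R).
\]
For $\nu=2$, this is exactly the Kaup--Boussinesq contraction of degree four found
in~\cite{HKKW}. For $\nu=1$, it concerns the Krasil'shchik--Kersten system,
cf.~\cite{KK15}. Setting also $\tu_0=0$ gives~\eqref{Gardner}.

As a check, apply $-\cD_1$ to the formula for~$u_2$ and integrate. This gives
$\int\tu_{12}\,\Id x=\int u_{12}\,\Id x-\epsilon^2\cH+O(\epsilon^3)$, where
\[
\cH=\int\bigl[-u_{0;x}^2-u_{12}^2+u_1u_{1;x}+u_2u_{2;x}
 +\nu^2(u_0^2u_{12}-2u_0u_1u_2)\bigr]\Id x
\]
is the Hamiltonian of~\eqref{SKdV} with $a=\nu^2$, including its fermionic terms.
\end{example}

\section{`No go' theorems for the super-Hamiltonians}\label{SecNoGo}
\noindent
If a polynomial deformation is productive, then the symbol of its generating
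functional is a rational function of~$p$ that has a pole. The transport equation
prescribes how this pole moves with the background. We shall see that it moves too
fast for a polynomial contraction. The law of motion~\eqref{Pole} has the same form
as the equation for the wave number of a linear wave on a slowly varying mean
flow, cf.~\cite{El}.

Let $\varphi$ be a polynomial map $c\mapsto y$, or $c=(c_1,c_2)\mapsto(y,z)$, with
coefficients in $\BBC[\epsilon]$. Assume that it is the identity at $\epsilon=0$.
We denote by $\dd_y$ and~$\dd_z$ the derivations of $\BBC(c,\epsilon)$ that are dual
to $\Id y$ and~$\Id z$, and extend them to algebraic functions.

\begin{lemma}\label{LPole}
Let $\Sigma\in\BBC[y,p][[\epsilon]]$ satisfy~\eqref{Transport} and have infinite
degree in~$p$. Suppose that, after the substitution~$\varphi$, the product
$\Delta\Sigma$ has finite degree in~$p$ for some nonzero
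$\Delta\in\BBC[c,\epsilon,p]$. Then $\Delta$ has a root $p=P$, algebraic over
$\BBC(c,\epsilon)$, such that
\begin{equation}\label{Pole}
(3P-2\beta y)\,\dd_yP=\beta P-6ay .
\end{equation}
In the case of two variables, also $\dd_zP=0$.
\end{lemma}

\begin{proof}
Let $\mathbb{F}$ be the fraction field of the domain $\BBC[c][[\epsilon]]$. By
assumption, $\Sigma$ belongs to $\mathbb{F}(p)$ but not to~$\mathbb{F}[p]$. So it
has a pole~$P$ of some order $n\geq1$, and $P$ is a root of~$\Delta$. The
coefficient of $(p-P)^{-n-1}$ in~\eqref{Transport} gives~\eqref{Pole}. The same
coefficient in $\dd_z\Sigma=0$ gives $\dd_zP=0$.
\end{proof}

\begin{theor}[$N{=}2$ `no go']\label{ThNoGo}
Let $a\neq0$. Consider an $N{=}2$ supersymmetric Gardner's deformation
of~\eqref{SKdV} with the contraction $J=m[\tJ;\epsilon]$ and the
super-density~$\varrho$.
\begin{itemize}
\item[(i)] If $m$ and $\varrho$ are polynomials in~$\epsilon$, then the~$H_k$ span a
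finite-dimensional space. If, in addition, $\varrho=\tJ$, then every~$H_k$ is a
multiple of $\int u_{12}\,\Id x$.
\item[(ii)] If $m$ is any formal series, $\tJ_t$ is a total $x$-derivative, and
$\varrho=\tJ$, then every~$H_k$ is a multiple of $\int u_{12}\,\Id x$.
\end{itemize}
\end{theor}

\begin{proof}
(i) All the~$H_k$ are super-Hamiltonians. Let $H=\sum\epsilon^kH_k$, and define
$G$, $\Gamma$ and $\Sigma=\Sigma_H$ as in~\eqref{SigmaH}. Let $\varphi(c)$ be the
value of~$m$ at the constant $\tJ=c$, and let $d\geq1$ be its degree in~$c$.

At this constant, the linearization of~$m$ has the form $m_*=A(\dd)+B(\dd)K$. Its
adjoint is $m_*^\dagger=A(-\dd)+B(-\dd)K$. Put
\[
M_\pm(c,p)=A(p)\pm pB(p),\qquad\text{so that}\quad M_\pm(c,0)=\varphi'(c).
\]
The chain rule says that $m_*^\dagger(G[m])=\delta\varrho/\delta\tJ$. Linearizing it
at $\tJ=c$, we get
\[
m_*^\dagger\circ G_*\circ m_*=\bigl(\delta\varrho/\delta\tJ\bigr)_*
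 -G(\varphi)\,\bigl(\delta m/\delta\tJ\bigr)_* .
\]
The right-hand side is an operator of finite order, because $m$ and~$\varrho$ are
polynomials. Replace both $\dd$ and~$K$ by~$p$. We see that $\Delta\Gamma$, and
hence~$\Delta\Sigma$, has finite degree in~$p$, where
\[
\Delta=M_-(c,-p)\,M_+(c,p).
\]

Suppose that $\Sigma$ has infinite degree in~$p$. By Lemma~\ref{LPole}, one of the
two factors of~$\Delta$ has a root~$P$ with
\begin{equation}\label{PoleC}
(3P-2\beta\varphi)\,P_c=(\beta P-6a\varphi)\,\varphi' .
\end{equation}
All the conjugates of~$P$ over $\BBC(c,\epsilon)$ satisfy~\eqref{PoleC} as well.
They are nonzero, since $\varphi'\neq0$. Expand them in Puiseux series at
$c=\infty$. If one of them had degree $s<d$ in~$c$, then the left-hand side
of~\eqref{PoleC} would have degree at most $d+s-1<2d-1$. The right-hand side would
have degree exactly $2d-1$, because $a\neq0$. Thus every conjugate has degree at
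least~$d$.

Now take the irreducible polynomial in $\BBC[c,\epsilon,p]$ that vanishes at $p=P$.
Up to a sign, its value at $p=0$ is its leading coefficient times the product of
the conjugates. So this value has degree at least~$d$ in~$c$. On the other hand, it
divides $M_\pm(c,0)=\varphi'$, which has degree $d-1$. This is a contradiction.

Hence $\Sigma$ has finite degree in~$p$. By Proposition~\ref{PropHam}(a), a nonzero
part of weight $l\geq2$ in~$H_k$ contributes a nonzero multiple of $\epsilon^kp^l$
to $\Sigma(0,p)$. So the weights that occur in the~$H_k$ are bounded, and the span
is finite-dimensional.

Let $\varrho=\tJ$. Then $G(y)$ is the derivative of the formal inverse
$\varphi^{-1}(y)$. As the weights are bounded, $\varphi^{-1}$ is a polynomial
in~$y$ over the domain $\BBC[[\epsilon]]$. Two mutually inverse polynomials over a
domain have degree one. Therefore $G(y)$ does not depend on~$y$. By
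Proposition~\ref{PropHam}(c), no weight $l\geq2$ occurs.

\smallskip
(ii) Express $\tJ$ through~$J$, and let $h$ be a homogeneous part of weight
$l\geq2$ of one of its Taylor coefficients. Then $h_t\in\dd\cA$, so $f=\pi_+h$ is a
conserved density of~\eqref{Scalar}. Suppose that $\int Kh\,\Id x\neq0$. By
Proposition~\ref{PropHam}(c), $f(y)$ is a nonzero multiple of~$y^l$. Hence the
Hessian of~$f$ is nonzero, since it equals $f''(y)$ at $p=0$. By~(A), it is
annihilated by $\omega(p)+\omega(-p)=2\beta yp^2$. Thus $a=-2$, and $l$ is odd by
Proposition~\ref{PropHam}(b).

The linear and quadratic parts of $\int f\,\Id x$ are multiples of
$\int\dd^{l-1}y\,\Id x$ and $\int y\,\dd^{l-2}y\,\Id x$. Both vanish for odd
$l\geq3$. So $\int f\,\Id x=0$ by~(B), which contradicts $f(y)\neq0$.
\end{proof}

\begin{rem}
In case~(ii), $\int\tu_{12}\,\Id x$ is proportional to $\int u_{12}\,\Id x$. This
excludes the term $\epsilon^2\tu_{12}^2$ of~\eqref{Gardner}, so we recover the
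`no go' theorem of~\cite{HKKW}. The hypotheses of (i) and~(ii) cannot both be
omitted. For $a\in\{1,4\}$, the conserved super-density $\tJ=W/(\nu\epsilon)$ from
section~\ref{SecDef} defines a productive $N{=}2$ supersymmetric deformation, whose
contraction is an infinite series.
\end{rem}

For $a{=}-2$, hiding the supersymmetries does not help. The reason is that the
bosonic limit contains the modified KdV equation as a closed subsystem.

\begin{theor}[$a{=}-2$ `no go']\label{ThMinusTwo}
The four-component system~\eqref{SKdV} with $a{=}-2$ has no productive polynomial
Gardner's deformation.
\end{theor}

\begin{proof}
Take any polynomial deformation and set all the odd fields to zero. In the
variables $y=J$ and $z=KJ+J^2$, the bosonic limit splits:
\begin{equation}\label{Split}
y_t=-y_{xxx}+6y^2y_x,\qquad z_t=-z_{xxx}+6zz_x .
\end{equation}
The first equation is~\eqref{Scalar}. The two dispersion laws are
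$\omega=-p^3+6y^2p$ and $\omega_1=-p^3+6zp$. We make the same change of the
variables~$\tu_0$, $\tu_{12}$. On constants, the contraction is then a map
$\varphi\colon(c_1,c_2)\mapsto(y,z)$ of the kind considered in Lemma~\ref{LPole}.

\smallskip
\emph{Step 1: the symbol.}
Let $H$ be the restriction of $\sum\epsilon^kH_k$, and let $Q_{yy}$ be the $(y,y)$
entry of its Hessian. System~\eqref{Split} is Hamiltonian with respect to
$\diag(\dd,\dd)$. So $\sigma=\dd(\delta H/\delta y)$ is the first component of a
symmetry. Its symbol in the $y$-direction is $\Sigma=pQ_{yy}$. Its symbol in the
$z$-direction vanishes, because the mixed entry of the Hessian is zero by~(A).

Consider the bilinear terms of the symmetry condition for~$\sigma$. The $(y,y)$
terms give~\eqref{Bilinear}, and so $\Sigma$ satisfies~\eqref{Transport}. The
$(y,z)$ terms give
\[
\sigma^{[2]}_{yz}(p,q)\bigl[\omega(p)+\omega_1(q)-\omega(p+q)\bigr]=0 .
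\]
Hence $\sigma^{[2]}_{yz}=0$. At $q=0$, this says that $\Sigma$ does not depend
on~$z$.

\smallskip
\emph{Step 2: the denominator.}
Let $M(p)$ and $\Omega(p)$ be the $2\times2$ symbols of the contraction and the
extension at the constant~$c$. Their entries lie in the factorial ring
$\BBC[c,\epsilon,p]$, and $M(0)$ is the Jacobian matrix of~$\varphi$. Since
$\det M(0)\neq0$, the constants are stationary on~$\cE(\epsilon)$. Therefore
$M\Omega=\diag(\omega,\omega_1)M$.

Write the first row of~$M$ as $\Delta_0\,n$, where $\Delta_0$ is a scalar and the
row~$n$ has coprime entries. Let $e$ be a column with coprime entries that is
annihilated by the second row of~$M$. Then the scalar $ne$ divides $\det M$, and
\[
\Omega-\omega_1\cdot\mathbf{1}=(\omega-\omega_1)\,\frac{e\,n}{ne}.
\]
The entries of the matrix $e\,n$ are coprime, so $ne$ divides
$\omega-\omega_1=6p(y^2-z)$. It is not divisible by~$p$, because $\det M(0)\neq0$.
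Hence $ne$ does not depend on~$p$.

As in the proof of Theorem~\ref{ThNoGo}, the chain rule shows that the Hessian
of~$H$, evaluated on the vectors $M(p)e(p)$ and $M(-p)e(-p)$, has finite degree
in~$p$. Since $Me=(\Delta_0\cdot ne,\,0)^{\mathrm{t}}$, the product
$\Delta_0(p)\Delta_0(-p)\,\Sigma$ has finite degree in~$p$.

\smallskip
\emph{Step 3: there is no pole.}
Suppose that $\Sigma$ has infinite degree in~$p$. Lemma~\ref{LPole}, with $a=-2$
and $\beta=0$, gives a root~$P$ of $\Delta_0(\pm p)$ such that
$\kappa=P^2-4y^2$ is annihilated by $\dd_y$ and~$\dd_z$. So $\kappa$ belongs to the
algebraic closure~$\Bbbk$ of $\BBC(\epsilon)$.

There are two cases. If $4y^2+\kappa$ is a square in $\Bbbk[c]$, then
$P\in\Bbbk[c]$ and $p-P$ divides $\Delta_0(\pm p)$. Otherwise $p^2-4y^2-\kappa$ is
irreducible and divides $\Delta_0(\pm p)$. In both cases, $\Delta_0(0)$ has a
divisor whose degree in~$c$ is at least $\deg y$. But $\Delta_0(0)$ divides
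$\dd y/\dd c_1\neq0$, whose degree is less than $\deg y$. This is a contradiction.

\smallskip
Thus the entries~$Q_{yy}$ of all the~$H_k$, and of their linear combinations, have
uniformly bounded degree in~$p$. By Proposition~\ref{PropHam}(b), all the
super-Hamiltonians have odd weights. By part~(a), one of weight $l\geq3$ has the
bosonic quadratic part
\[
\lambda\int\bigl(z\,\dd^{l-3}z+y\,\dd^{l-1}y\bigr)\Id x,\qquad\lambda\neq0 .
\]
So it contributes $2\lambda p^{l-1}$ to~$Q_{yy}$ at $y=z=0$. Therefore the
super-Hamiltonians in the span of the~$H_k$ have bounded weights, and they form a
finite-dimensional space.
\end{proof}

Theorems~\ref{ThDef}, \ref{ThNoGo} and~\ref{ThMinusTwo} together give the table in
the Introduction.

\begin{cor}
Let $a\in\{-2,1,4\}$. Equation~\eqref{SKdV} has a productive polynomial Gardner's
deformation if and only if $a\in\{1,4\}$. Such a deformation can be chosen $N{=}1$
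supersymmetric, and it is never $N{=}2$ supersymmetric.
\end{cor}

\section*{Conclusion}
\noindent
For all three integrable equations, Mathieu's problem has no polynomial solution in
terms of the $N{=}2$ superfield. The obstruction comes from the chiral
reduction~\eqref{Scalar}, and it is independent of any retraction to the KdV
equation. For $a{=}1$ and $a{=}4$ it disappears when one supersymmetry is allowed
to act nonlinearly. The contraction~\eqref{Contraction} then gives the
super-Hamiltonians with their fermionic terms, so the reconstruction step
of~\cite{HKKW} is no longer needed.

We have not classified the productive polynomial deformations at $a{=}1$ and
$a{=}4$. Also, the proof of Theorem~\ref{ThMinusTwo} uses the polynomiality of the
extension, which Theorem~\ref{ThNoGo} does not need. We do not know whether this
assumption can be removed.

\end{document}
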